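# Ultracold dipolar bosons in multi-well traps: an exact law for their accumulation at the walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how repulsive dipolar bosons populate a deep one-dimensional trap with $S$ wells and hard walls. Bosons added to a Mott insulator with $n$ particles per well are drawn to the walls by an inverse-square potential. Let $V$ be the dipolar energy of neighbouring wells, $t$ the tunneling amplitude and $\alpha=nV/2t$. For $\alpha\le1/4$ the walls bind no boson, and for $\alpha>1/4$ they bind arbitrarily many. At the upper edge of the Mott plateau the trap then holds $(2/\pi)\sqrt{\alpha-1/4}\,\ln S$ extra bosons to leading order, with their mutual repulsion fully included. Without tunneling this number grows as $(nS)^{1/3}$, with an explicit profile. For the triple well we obtain the populations in closed form for every particle number. The results are proved from the continuum Hamiltonian, with the deep-lattice limit taken before $S\to\infty$.

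## I. Introduction

The long range of the dipolar force makes a quantum gas sensitive to the shape of its container [1]. A triple well already shows this [2]. In a numerical study of two, five and six bosons, Chatterjee, Brouzos, Cao and Schmelcher [3] found that strong repulsion separates the particles within a well. At incommensurate filling it also moves the surplus bosons to the outer wells. Later simulations mapped out crystal orders in other small lattices [4–6], and Ref. [5] compared them with a classical model.

Infinite lattices support commensurate insulators [7–9], but they have no outer wells. In open chains with nearest-neighbour repulsion, a single added boson can be trapped at an edge [10], where the field of a neighbour is missing [11]. For a $1/r^3$ interaction, the missing field decays as the inverse square of the distance from the edge. Such potentials underlie the Efimov effect [12] and its one-dimensional relatives [13,14], and their one-body bound states have been counted [15,16]. To our knowledge, neither the consequences for a dipolar insulator nor the corresponding count for interacting particles has been obtained.

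Here we turn the population rearrangement of Ref. [3] into a quantitative law for arbitrarily many wells and bosons. It has a sharp threshold, above which the number of bosons bound to the walls is unbounded. The main step is a many-body replacement for Dirichlet–Neumann bracketing. It shows that the mutual repulsion of these bosons leaves the leading Efimov count unchanged.

Section II introduces the model and derives its deep-lattice limits. Section III treats the ground state and contains the main results, Theorems 2 and 3. Section IV describes the energy spectrum, and Sec. V concludes.

## II. Model and setup

We use the Hamiltonian of Ref. [3] with $S\ge2$ wells. In recoil units,

$$
H=\sum_{i=1}^N\left(-\partial_{x_i}^2+V_0\cos^2x_i\right)+\sum_{i<l}\frac{d}{|x_i-x_l|^3},\qquad 0<x_i<S\pi, \tag{1}
$$

with hard walls. The wells are centred at $X_j=(j-\tfrac12)\pi$, and $V=d/\pi^3$. States of finite energy vanish when two particles meet. The bosons therefore have the same spectrum and position distributions as spinless fermions [17]. We write $N=nS+M$ with $0\le M\le S$.

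We need the following standard properties of deep lattices [18]. Put $\lambda=\sqrt{V_0}$.

- Band $m=0,1,\dots$ has real Wannier functions $W_m(x-X_j)$ of parity $(-1)^m$ and energy $\bar e_m=(2m+1)\lambda+O(1)$.
- The nearest-neighbour matrix element is $-(-1)^mt_m$, with $t_m\simeq(4/\sqrt\pi)(8^m/m!)\,\lambda^{m+3/2}e^{-2\lambda}$. The longer hoppings sum to $o(t_m)$.
- $W_m$ and its first three derivatives are bounded by a power of $\lambda$. For each $\rho>0$ they are $O(e^{-c\lambda|x|})$ on $|x|\ge\rho$, with $c=c(\rho)>0$.

Set $t=t_n$. The $M$ extra bosons will be described by fermions $a_j$ on the sites $1,\dots,S$, with occupations $\sigma_j=a_j^\dagger a_j$ and Hamiltonian

$$
K=\sum_{j,l}k_{jl}a_j^\dagger a_l+u\sum_{j<l}\frac{\sigma_j\sigma_l}{|j-l|^3},\qquad k=-\Delta-2\alpha w,\qquad u=\frac Vt,\quad \alpha=\frac{nu}{2}. \tag{2}
$$

The tridiagonal matrix $-\Delta$ has off-diagonal entries $-1$ and diagonal $(3,2,\dots,2,3)$. The wall potential is

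$$
w_j=\omega_j+\omega_{S+1-j},\qquad \omega_j=\sum_{r\ge j}r^{-3}.
$$

Let $z_j=j-\frac12$, and let $\ell_j=\min(z_j,S-z_j)$ be the distance to the nearer wall. Comparison with an integral gives

$$
\frac1{2j^2}<\omega_j<\frac1{2z_j^2},\qquad w_j<\ell_j^{-2}. \tag{3}
$$

**Theorem 1.** *Fix $S$ and $n$, and let $V_0\to\infty$. In each of the following regimes there are energies $E_*$, independent of $M$, and $\mu_*$, independent of $M$ and $S$, with these properties.*

*(a) Let $u>0$ be fixed. The lowest $\binom SM$ levels of $H$ are $E_*+M\mu_*+t\,[e+o(1)]$, where $e$ runs through the $M$-particle eigenvalues of $K$. The ground-state distribution of the well populations converges to that of $n+\sigma_j$ in the ground state of $K$.*

*(b) Let $d>0$ be fixed. The ground-state energy is $E_*+M\mu_*+V\min\mathcal E+o(1)$, where*

$$
\mathcal E(\sigma)=\sum_{j<l}\frac{\sigma_j\sigma_l}{|j-l|^3}-n\sum_jw_j\sigma_j,\qquad \sigma_j\in\{0,1\},\quad \sum_j\sigma_j=M. \tag{4}
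$$

*The populations concentrate on the patterns $n+\sigma_j$ that minimize $\mathcal E$. In a well with $m$ bosons, the rescaled positions $(V_0/d)^{1/5}(x_i-X_j)$ converge in probability to the unique ordered minimizer of $\sum y_i^2+\sum_{i<l}|y_i-y_l|^{-3}$.*

Far from the walls $w$ vanishes and the spectrum of $-\Delta$ starts at zero. Thus $\mu_*$ is the cost of adding a boson in the bulk, that is, the upper edge of the Mott plateau.

Both parts of the proof use the identity

$$
\sum_{j<l}\frac{(n+\sigma_j)(n+\sigma_l)}{|j-l|^3}=\text{const}+2\zeta(3)nM+\mathcal E(\sigma), \tag{5}
$$

which follows from $\sum_{l\ne j}|j-l|^{-3}=2\zeta(3)-w_j$.

### A. Tunneling regime: proof of (a)

We work with fermions, and write $\tilde O$ for bounds that hold up to powers of $\lambda$. Note that $|\ln d|=O(\lambda)$.

*Free states.* Repeated odd reflection of $W_m(x-X_j)$ in the two walls gives an orthonormal basis for band $m$ of the trap. The image term raises each end site by $t_m$. After the sign change $(-1)^{mj}$, this band is represented by $\bar e_m-2t_m+t_m(-\Delta+o(1))$.

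Let $\Phi_\sigma$ be the Slater determinant with the bands $m<n$ filled and the pattern $\sigma$ in band $n$. These determinants span an invariant subspace of the free Hamiltonian $H_0$. Its levels lie within $O(t)$ of an energy $E_0$, and all other levels exceed $E_0+\lambda$.

*Short distances.* The determinants have infinite dipolar energy, so we multiply them by a Jastrow factor $F=\prod_{i<l}f(|x_i-x_l|)$. For $r\le\frac12$ take

$$
f(r)=\xi K_1(\xi),\qquad \xi=\sqrt{2d/r},
$$

with $K_1$ the modified Bessel function. Multiply $1-f$ by a fixed smooth cutoff, so that $f=1$ for $r\ge1$. On $r\le\frac12$ we have $2(rf)''=df/r^2$ and $f'=dK_0(\xi)/r^2$. Hence

$$
1-f=\tilde O\Big(\frac d{d+r}\Big),\qquad f'=\tilde O\Big(\frac d{(d+r)^2}\Big).
$$

The product rule gives

$$
HF\Phi=FH_0\Phi+\sum_{i<l}\frac F{f_{il}}R_{il}\Phi+\text{three-body terms},\qquad R=\frac{df}{r^3}-2f''-4f'\partial_r .
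$$

For $r\le\frac12$ this means $R\Phi=4f'(\Phi/r-\partial_r\Phi)$. Since $\Phi$ is odd in $r$, the bracket is at most $r^2\sup|\partial_r^3\Phi|$. Thus $R\Phi=\tilde O(d)$ everywhere.

Each three-body term is bounded by $|f'(r)f'(r')\Phi|$, where $r$ and $r'$ are distances from a common particle. Antisymmetry gives $\Phi=\tilde O(rr'(r+r'))$, so the norm of this term is $\tilde O(d^{3/2})$.

The states $F\Phi_\sigma$ are therefore orthonormal up to $\tilde O(d)$, and $\|(H-E_0)F\Phi_\sigma\|=\tilde O(d)$. They lie within $\tilde O(d)$ of the spectral subspace of $H$ below $E_0+\lambda/2$. Since $H\ge H_0$, this subspace has dimension exactly $\binom SM$. On it, $H-E_0$ is represented up to $\tilde O(d^2)$ by

$$
\langle F\Phi_\sigma,(H-E_0)F\Phi_{\sigma'}\rangle=\Big\langle\Phi_\sigma,\Big(H_0-E_0+\sum_{i<l}R_{il}\Big)\Phi_{\sigma'}\Big\rangle+\tilde O(d^{3/2}).
$$

Here we used $\|1-f\|_{L^2}=\tilde O(d^{1/2})$.

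*Matrix elements.* The Slater–Condon rules reduce the $R$ term to elements between antisymmetrized pairs of orbitals. By localization there are three cases.

1. If bra and ket occupy different wells, the element is $\tilde O(d\,e^{-c\lambda})=o(t)$. This covers all $\sigma\ne\sigma'$.
2. A pair in two wells $j\ne l$ contributes $V|j-l|^{-3}+o(t)$, because $R=d/r^3$ for $r\ge1$.
3. A pair in one well contributes a number that depends only on the two band indices, up to $o(t)$.

The third case adds a constant plus a multiple of $M$. Equation (5) now gives (2). The ground state of $K$ is nondegenerate by the Perron–Frobenius theorem, so the populations converge too. ∎

### B. Fixed dipolar strength: proof of (b)

Let $U_m$ be the ground-state energy of $m$ bosons in one cell with Neumann ends. Under $x-X_j=(d/V_0)^{1/5}y$, both potential terms scale as $V_0^{3/5}$ and the kinetic term as $V_0^{2/5}$. Hence $U_m=d^{2/5}V_0^{3/5}(c_m+o(1))$, where $c_m$ is the minimum of the function in (b). That function is strictly convex on the ordered sector, so its minimizer is unique.

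The sequence $c_m$ is strictly convex, by the alternation argument of Hubbard [7]. The repulsion of a point set equals

$$
\iint_{a<b}12\,(b-a)^{-5}\binom{\#(a,b)}2\,da\,db,
$$

where $\#(a,b)$ counts its points in $(a,b)$. Merge the minimizers with $m+1$ and $m-1$ points, and deal the points alternately into two sets. The one-body energy is unchanged. The counts in each interval now differ by at most one, so the sum of the two binomials cannot rise. It falls for intervals containing all the points. Thus $c_{m+1}+c_{m-1}>2c_m$.

The total energy is $O(V_0^{3/5})$. With probability tending to one, all bosons are therefore within any fixed distance of the well centres. Neumann decoupling of the cells bounds the energy below by the mean of

$$
\sum_jU_{n_j}+V\sum_{j<l}\frac{n_jn_l}{|j-l|^3},
$$

up to $o(1)$, where the $n_j$ are the well populations.

Conversely, cutting off a cell ground state near its centre costs $O(U_m/V_0)=o(1)$. Products of such states give the matching upper bound. Strict convexity of $c_m$ excludes all populations except $n$ and $n+1$, and (5) gives (4). Finally, the mean potential energy in each well is minimal to leading order, which forces the stated positions. ∎

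## III. Ground state properties

### A. Commensurate filling and the triple well

For $M=0$ each well holds $n$ bosons, and Theorem 1(b) describes their intra-well localization. For $n=2$, the six-boson case of Ref. [3], the two density peaks in a well are asymptotically $(3d/V_0)^{1/5}$ apart.

For $S=3$ we have $w_1-w_2=7/8$. For $M=1$ or $2$, the reflection-even sector of $K$ consists of two states coupled by $-\sqrt2$. The state with an extra boson in the middle well lies higher by $D$, defined below. Diagonalization gives, for $N=3n+M$,

$$
\langle n_{\rm middle}\rangle\to n+\frac12\left(1-\frac D{\sqrt{D^2+8}}\right),\qquad D=\frac78(n+M-1)\,u-1 . \tag{6}
$$

For large $u$ this gives the patterns $(1,0,1)$ and $(2,1,2)$ seen in Ref. [3] for $N=2$ and $N=5$.

### B. Incommensurate filling: the binding threshold

For an interval $I$ of sites, let $E_M(I)$ be the lowest energy of $K$ with $M$ particles confined to $I$. Define the addition energy $\mu_M(I)=E_M(I)-E_{M-1}(I)$. Let $Q(I,\mu)$ be the largest $M$ that minimizes $E_M(I)-\mu M$.

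By Theorem 1(a), $Q=Q([1,S],-\varepsilon)$ is the number of extra bosons in the trap at chemical potential $\mu_*-\varepsilon t$. Ties between minimizers do not affect the result below, since it is unchanged when $\varepsilon$ is increased by $\Lambda^{-2}$.

**Theorem 2.** *Fix $n\ge1$ and $u>0$. For $\varepsilon\ge0$ put $\Lambda=\min(S,\varepsilon^{-1/2})$.*

*(i) If $\alpha\le\frac14$, then $Q=0$ for all $S$ and $\varepsilon$. If $M$ is held fixed instead, then $\langle\sigma_j\rangle\to0$ for every fixed $j$ as $S\to\infty$.*

*(ii) If $\alpha>\frac14$, then as $\Lambda\to\infty$,*

$$
\boxed{\;Q=\frac{2\kappa}{\pi}\,\ln\Lambda\,\big(1+o(1)\big),\qquad \kappa=\sqrt{\alpha-\tfrac14}\;} \tag{7}
$$

*For every fixed $M$, the sum $\sum_j\ell_j^2\langle\sigma_j\rangle$ stays bounded as $S\to\infty$. All $M$ extra bosons thus remain at the walls.*

*Proof of (i).* Let $g(z)=\sqrt{z(S-z)}$ and $g_j=g(z_j)$. The function $-g''=\frac{S^2}4[z(S-z)]^{-3/2}$ is convex. At interior sites, therefore,

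$$
\frac{(-\Delta g)_j}{g_j}\ge-\frac{g''(z_j)}{g(z_j)}=\frac14\Big(\frac1{z_j}+\frac1{S-z_j}\Big)^2>\frac1{4z_j^2}+\frac1{4(S-z_j)^2}.
$$

At an end site the ratio is at least $3-\sqrt3$, while the right side is at most $10/9$. So the final bound holds there too.

For any positive $g$, the matrix $k$ dominates multiplication by $(kg)_j/g_j$. With (3) this gives

$$
k\ge\operatorname{diag}(\chi_j),\qquad \chi_j=\frac1{4z_j^2}-\frac{\omega_j}2>0 .
$$

Hence $E_M>0$ for all $M\ge1$, and $Q=0$. For fixed $M$, separated wave packets of width proportional to $S$ give $E_M\le O(S^{-2})$. Then $\chi_j\langle\sigma_j\rangle\le E_M\to0$. ∎

### C. The logarithmic law

Ordinary bracketing cannot prove (ii). A cut at distance $r$ from a wall changes the energy by about $r^{-2}$, far more than the binding energy $\Lambda^{-2}$ of the last boson. Instead we impose a constraint that is almost never violated, and then compare addition energies by an exchange inequality.

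Constants $C$ depend only on $n$ and $u$. Non-integer endpoints are rounded.

Describe a configuration by integer heights $h_0,\dots,h_S$ with $h_j-h_{j-1}=\sigma_j$, where $h_0$ is arbitrary. A hop changes one interior height by $\pm1$. For a finite set $\mathcal A$ of height functions, let $E(\mathcal A)$ be the lowest eigenvalue of $K$ restricted to $\mathcal A$. Let $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ be the sets of pointwise maxima and minima of one element from each set.

**Lemma 1 (exchange).** $E(\mathcal A\vee\mathcal B)+E(\mathcal A\wedge\mathcal B)\le E(\mathcal A)+E(\mathcal B)$.

*Proof.* We use the Ahlswede–Daykin inequality [19], in the manner familiar from random surfaces [20]. It concerns a nonnegative weight $Z$ on a finite distributive lattice with $Z(x)Z(y)\le Z(x\vee y)Z(x\wedge y)$. It states that the same inequality holds for the total weights of arbitrary subsets.

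Write $K=K_{\rm diag}-\sum_jT_j$, where $T_j$ changes $h_j$. The one-body part of $K_{\rm diag}$ is linear in $h$. With $h$ extended by constants, the repulsion is

$$
u\sum_{b-a\ge2}v_{b-a}\binom{h_b-h_a}2,\qquad v_r=(r-1)^{-3}-2r^{-3}+(r+1)^{-3}>0 .
$$

Approximate $e^{-\beta K}$ by $[e^{-\tau K_{\rm diag}}\prod_j(1+\tau T_j)]^{\beta/\tau}$ with $\tau<1$. Restrict every factor to $\mathcal A$ and sum all matrix elements. The result is a sum over sequences of height functions in $\mathcal A$.

Each factor in the weight of a sequence is a log-concave function of a difference of two heights. This includes the constraints $\sigma_j\in\{0,1\}$ and the hopping weights $(\tau,1,\tau)$. Such factors satisfy the hypothesis above.

Apply the inequality to the sequences in $\mathcal A$ and in $\mathcal B$. Let $\tau\to0$ and then $\beta\to\infty$. Nonnegative ground states overlap the constant vector, so the exponential rates are the ground-state energies. ∎

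As a first use, take heights running from $0$ to $M+1$ and from $1$ to $M$, both constant outside $I$. This shows that $\mu_M(I)$ is nondecreasing in $M$. Consequently

$$
M\le Q(I,\mu)\iff\mu_M(I)\le\mu. \tag{8}
$$

**Lemma 2 (rough count).** *Put $\mu^\pm=\max(\pm\mu,0)$. If $\rho\le\ell_j\le\rho'$ on $I$, then*

$$
Q(I,\mu)\le C\left[1+\ln_+\frac{\min\big(\rho',(\mu^-)^{-1/2}\big)}\rho+\rho'\sqrt{\mu^+}\right]. \tag{9}
$$

*If $\mu_M(I)<0$, the $M$-particle ground state satisfies*

$$
\sum_j\ell_j^2\langle\sigma_j\rangle\le\frac{(1+2\alpha)M}{|\mu_M(I)|}. \tag{10}
$$

*Proof.* We adapt Lieb's multiplication argument [21]. Let $\Psi$ be the ground state, with $\mu_M\le\mu$ and one-body density matrix $\gamma$. The inequality $\langle a_j\Psi,(K-E_{M-1})a_j\Psi\rangle\ge0$ and the positivity of the repulsion give $\sum_lk_{jl}\gamma_{jl}\le\mu\gamma_{jj}$.

Multiply by $y_j^2$, where $y_j=\min(\ell_j,(\mu^+)^{-1/2})$, and sum over $j$. Since $|y_{j+1}-y_j|\le1$, the matrices $\frac12(y^2\Delta+\Delta y^2)$ and $y\Delta y$ differ by at most $1$ in norm. With (3) we obtain

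$$
\operatorname{Tr}\gamma\,[\,y(-\Delta)y-\mu y^2\,]\le(1+2\alpha)M .
$$

This proves (10).

It also shows that $T=y(-\Delta)y+\mu^-y^2\ge0$ satisfies $\operatorname{Tr}\gamma T\le(2+2\alpha)M$. As $0\le\gamma\le1$, at least $M/2$ eigenvalues of $T$ are at most $C_1=4+4\alpha$. By Sylvester's law of inertia, $-\Delta+\mu^--C_1y^{-2}$ has at least $M/2$ nonpositive eigenvalues.

Split $I$ into Neumann blocks on which $2^i\le\ell_j<2^{i+1}$. The Laplacian of a block with $B$ sites has eigenvalues at least $4m^2/B^2$, for $m=0,\dots,B-1$. So each block contributes at most $C(1+2^i\sqrt{\mu^+})$, and nothing if $4^i\mu^->C_1$. Summing gives (9). ∎

Now fix $0<\eta<1/10$, let $\Lambda$ be large, and set

$$
L=\ln\Lambda,\qquad \Gamma=L^{3/2},\qquad p=\big\lceil L/\sqrt{\ln L}\,\big\rceil,\qquad q_\pm(r)=Q\big([1,r],\pm\Gamma/r^2\big).
$$

Throughout, $\Lambda^{\eta/2}\le r\le\Lambda^{1-\eta}$ and $\delta=r^{-5/2}$.

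**Lemma 3 (cutting).** *Let $I=[1,b]$ with $10r\le b\le S$, and let $|\mu|\le r^{-2}$. Suppose that $Q(J,\mu)=O(L)$ for all intervals $J\subset I$. Then*

$$
q_-(r)+Q\big((3r,b],\mu-\delta\big)-p\;\le\;Q(I,\mu)\;\le\;q_+(r)+Q\big((r/3,b],\mu+\delta\big)+p. \tag{11}
$$

*Proof.* Put $M=Q(I,\mu)$ and $\Omega(J)=\min_m[E_m(J)-\mu m]$. Let $\Psi$ be the normalized positive $M$-particle ground state on $I$.

Let $\theta_+$ fall linearly from $1$ to $0$ across $[r/3,2r/3]$, and let $\theta_-$ do so across $[r,2r]$. Both are constant elsewhere. Define

$$
Y_+=\sum_j\theta_+(j)\sigma_j-q_+(r),\qquad Y_-=q_-(r)-\sum_j\theta_-(j)\sigma_j .
$$

Below, $Y$ denotes either of these.

*Step 1: a wrong inner population costs energy.* Let $\Phi$ be a normalized $M$-particle state on $I$, supported on $Y>0$. Localize each particle to $J_1=[1,r]$ or $J_2=[2r/3,b]$ by a quadratic partition of unity with slope $O(1/r)$. The IMS formula [22] bounds the error by $O(L/r^2)$. Drop the repulsion between the two groups.

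The number $m$ of particles in the first group satisfies $m>q_+$ if $Y=Y_+$, and $m<q_-$ if $Y=Y_-$. In both cases (8) gives

$$
E_m(J_1)-\mu m\ge\Omega(J_1)+(\Gamma-1)/r^2 .
$$

Next localize the minimizing state of $J_1$ to $[1,r/3]$ and $[r/6,r]$. On the latter interval $k-\mu\ge-C/r^2$, so

$$
\Omega(J_1)\ge\Omega([1,r/3])-O(L/r^2).
$$

A product trial state gives $\Omega([1,r/3])+\Omega(J_2)\ge\Omega(I)-O(L^2/r^3)$. Combining these bounds and using $\Gamma\gg L$, we obtain

$$
\langle\Phi,(K-E_M(I))\Phi\rangle\ge\frac{\Gamma}{2r^2}. \tag{12}
$$

*Step 2: the constraint $Y<p$ costs almost nothing.* For a real function $G$ of the configuration,

$$
\langle G\Psi,(K-E_M(I))G\Psi\rangle=\sum_{\{c,c'\}}\big(G(c)-G(c')\big)^2\Psi(c)\Psi(c'), \tag{13}
$$

where the sum runs over pairs of configurations connected by a hop.

Let $P_i$ be the probability that $Y>i$. Choose $G$ to rise linearly from $0$ to $1$ as $Y$ goes from $i+\frac12$ to $i+1$. A hop changes $Y$ by $O(1/r)$, and each configuration allows at most $2M$ hops. So (13) is $O(Lr^{-2}P_i)$.

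For $i\ge0$, Eq. (12) now yields $P_{i+1}\le O(L^{-1/2})P_i$. Hence $P_{p-1}\le\Lambda^{-10}$. Take $i=p-1$. The state $(1-G)\Psi$ is supported on $Y<p$, and by (13) its normalized energy is at most $E_M(I)+\delta/2$.

*Step 3: upper bound.* Put $a=q_++p$. We may assume $M>a$. Let $\mathcal A$ be the $M$-particle configurations on $I$ with $h_0=0$ and $h_{r/3}\le a$. Step 2 gives $E(\mathcal A)\le E_M(I)+\delta/2$.

Let $\mathcal B$ consist of the heights equal to $a$ up to $r/3$ and equal to $M-1$ from $b$ on. The pointwise minima have $M-1$ particles in $I$. The maxima have $M-a$ particles, all in $J=(r/3,b]$. Lemma 1 gives

$$
\mu_{M-a}(J)\le\mu_M(I)+\delta/2\le\mu+\delta .
$$

By (8), $M-a\le Q(J,\mu+\delta)$.

*Step 4: lower bound.* Put $a=\max(q_--p,0)$, and now define $\mathcal A$ by $h_0=0$ and $h_{2r}\ge a$. Again $E(\mathcal A)\le E_M(I)+\delta/2$.

Let $\mathcal B_m$ have $h_0=0$, with $a$ particles frozen on the sites $2r-a+1,\dots,2r$ and $m$ further particles in $J=(3r,b]$. Up to site $3r$, every element of $\mathcal A$ lies above every element of $\mathcal B_m$. Hence $\mathcal A\wedge\mathcal B_{M+1-a}\subset\mathcal B_{M-a}$, while the maxima have $M+1$ particles in $I$.

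For these values of $m$, we have $E(\mathcal B_m)=\text{const}+E_m(J)+O(L^2/r^3)$. Lemma 1 therefore gives

$$
\mu_{M+1-a}(J)\ge\mu_{M+1}(I)-\delta>\mu-\delta .
$$

By (8), $Q(J,\mu-\delta)\le M-a$. ∎

We next use the theorem of Damanik and Teschl [16]. Consider a half-line lattice Schrödinger operator with potential $-c/j^2+v_j$, where $c>\frac14$ and $\sum_j j|v_j|<\infty$. As $E\downarrow0$, its number of eigenvalues below $-E$ is

$$
\frac{\sqrt{c-1/4}}{2\pi}\,\ln\frac1E\,\big(1+o(1)\big). \tag{14}
$$

By (3), this applies with $c=\alpha$ to the one-wall operator $k_\infty=-\Delta-2\alpha\omega$.

**Lemma 4 (distant bosons are nearly free).** *Let $r'=r^{9/8}\le\Lambda^{1-\eta}$, let $J$ be $(r/3,r']$ or $(3r,r']$, and let $|\mu|\le2\Gamma/r'^2$. Then $Q(J,\mu)=(\kappa/\pi)\ln(r'/r)+o(L)$.*

*Proof.* Let $\mathcal N(J,E)$ count the eigenvalues at most $E$ of $k$ restricted to $J$. Cutting a bond changes such a count by at most two. We first show that, for $r/3\le R\le r'$,

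$$
\mathcal N([1,R],E)=\frac\kappa\pi\ln R+o(L)\qquad\text{if }|E|\le3\Gamma/R^2. \tag{15}
$$

The far wall contributes only $O(S^{-2})$ to $k$. It therefore suffices to treat $k_\infty$ at $E=\pm4\Gamma/R^2$.

At the negative energy, the region beyond $R$ contributes no eigenvalue, and (14) applies directly.

At the positive energy, cut at $\rho=RL^{-4/5}$. On $(\rho,R]$ the potential is at least $-C/\rho^2$, so this part contributes $O(L^{4/5})$. On $[1,\rho]$, for any fixed $s>0$ and large $L$,

$$
k_\infty-\frac{4\Gamma}{R^2}\ge k_\infty-\frac s{j^2}+\frac s{2\rho^2}.
$$

Apply (14) with $c=\alpha+s$ and let $s\to0$. This proves (15). Subtracting two such counts gives $\mathcal N(J,E)=(\kappa/\pi)\ln(r'/r)+o(L)$ for $|E|\le3\Gamma/r'^2$.

It remains to include the repulsion. Normalized orbitals on $J$ with energy at most $\mu+\delta$ satisfy $\|\nabla\varphi\|^2\le C/r^2$. Hence $\|\varphi\|_\infty^2\le2\|\nabla\varphi\|\le C/r$. For two such orbitals,

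$$
\sum_j|\varphi_j\psi_{j+m}-\varphi_{j+m}\psi_j|^2\le Cm^2/r^3 .
$$

Their repulsion is thus $O(L/r^3)$. The repulsion in a determinant of $O(L)$ such orbitals is $O(L^3/r^3)\le\delta$.

For $M\le\mathcal N(J,\mu+\delta)$, the energy $E_M(J)$ therefore exceeds its free value by at most $\delta$. It is never below its free value. By (8),

$$
\mathcal N(J,\mu-\delta)\le Q(J,\mu)\le\mathcal N(J,\mu+\delta).
$$

Since $\delta\ll r'^{-2}$, the lemma follows. ∎

*Proof of Theorem 2(ii).* In each application below, Lemma 2 supplies the $O(L)$ hypothesis of Lemma 3. Taking $b=r'$ and $\mu=\pm\Gamma/r'^2$ in Lemmas 3 and 4 gives

$$
q_+(r')\le q_+(r)+\frac\kappa\pi\ln\frac{r'}r+o(L),\qquad q_-(r')\ge q_-(r)+\frac\kappa\pi\ln\frac{r'}r-o(L).
$$

Start from $r_*=\Lambda^{1-\eta}$ and take successive $8/9$ powers until a scale $r_0\le\Lambda^\eta$ is reached. The number of steps depends only on $\eta$. By Lemma 2, $0\le q_\pm(r_0)\le C\eta L+o(L)$. Hence

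$$
q_+(r_*)\le\Big(\frac\kappa\pi+C\eta\Big)L+o(L),\qquad q_-(r_*)\ge\frac\kappa\pi(1-2\eta)L-o(L).
$$

Now apply Lemma 3 to the whole trap, with $r=r_*$ and $\mu=-\varepsilon$. Apply it once more to the mirror image of the remaining interval. Here $\delta\ll\Lambda^{-2}$, so by Lemma 2 the central interval that is left holds at most $C(1+\eta L)$ particles. Therefore

$$
2q_-(r_*)-2p\le Q\le2q_+(r_*)+2p+C(1+\eta L).
$$

Since $p=o(L)$, letting $\Lambda\to\infty$ and then $\eta\to0$ proves (7).

Finally, fix $M$. By (7) there is an $\varepsilon>0$ with $Q\ge M$ for all large $S$. Then $\mu_M\le-\varepsilon$ by (8), and (10) gives the asserted bound. ∎

### D. Accumulation without tunneling

At fixed $d$, the ground state at chemical potential $\mu_*$ minimizes (4) over all $M$. The repulsion between the extra bosons now determines their number.

**Theorem 3.** *Fix $n\ge1$, and for each $S$ let $\sigma$ be any such minimizer. For $0\le y_1<y_2\le1$,*

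$$
\lim_{S\to\infty}S^{-1/3}\sum_{y_1S<j\le y_2S}\sigma_j=\left(\frac n{8\zeta(3)}\right)^{1/3}\int_{y_1}^{y_2}\left[\frac1{y^2}+\frac1{(1-y)^2}\right]^{1/3}dy. \tag{16}
$$

*Proof.* Removing a particle cannot lower $\mathcal E$. By (3), occupied sites $j\ne l$ therefore satisfy

$$
|j-l|\ge(\ell_j^2/n)^{1/3}. \tag{17}
$$

Summing over dyadic blocks shows that $O(R^{1/3})$ particles lie within distance $R$ of a wall. It is thus enough to treat $0<y_1<y_2<1$.

Consider a window $J=(yS,(y+s)S]$ in this range. Let $\phi_\pm$ be the maximum and minimum of

$$
\phi(y)=\frac n2\left[y^{-2}+(1-y)^{-2}\right]
$$

on $[y,y+s]$. On $J$, the quantity $nS^2w_j$ lies between $\phi_--o(1)$ and $\phi_++o(1)$. Suppose that $J$ contains $m=\nu sS^{1/3}$ particles. By (17), $\nu$ is bounded.

The $m-i$ distances between $i$-th neighbours sum to at most $isS+O(i)$. By Jensen's inequality, the repulsion within $J$ is at least

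$$
(1-o(1))\sum_{i<m}\frac{(m-i)^4}{(isS)^3}=sS^{-5/3}\big[\zeta(3)\nu^4-o(1)\big].
$$

The repulsion from outside $J$ is nonnegative.

Replace these particles by an arithmetic progression of step $\lceil S^{2/3}/\nu'\rceil$, kept one step away from both ends of $J$. Its own energy is at most $sS^{-5/3}[\zeta(3)\nu'^4-\phi_-\nu'+o(1)]$.

By (17), the outside particles within a small fixed multiple of $S$ from $J$ are spaced by at least a constant times $S^{2/3}$. They contribute $O(S^{-2})$ to the repulsion of the progression. The remaining particles contribute $O(S^{-7/3})$.

Minimality now implies that every limit point of $\nu$ satisfies

$$
\zeta(3)\nu^4-\phi_+\nu\le\inf_{\nu'>0}\big[\zeta(3)\nu'^4-\phi_-\nu'\big].
$$

As $s\to0$, this forces $\nu\to[\phi(y)/4\zeta(3)]^{1/3}$, uniformly for $y\in[y_1,y_2]$. Summing over windows proves (16). ∎

The total excess thus grows as $(nS)^{1/3}$. Close to a wall, the profile (16) corresponds to the $i$-th extra boson sitting at distance $8\zeta(3)i^3/(27n)$.

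## IV. Energy spectrum

### A. One extra boson

For $N=nS+1$, the low-lying levels are those of $k$. Localizing to the two halves of the trap costs $O(S^{-2})$, as does neglecting the far wall. Conversely, truncated eigenfunctions of $k_\infty$ are trial states at either wall. By the min–max principle, each negative eigenvalue $e_i$ of $k_\infty$ is the limit of a doublet of $k$ as $S\to\infty$.

For $\alpha\le\frac14$ there are no negative levels, by Theorem 2(i). For $\alpha>\frac14$, Eq. (14) gives infinitely many doublets, with

$$
\ln|e_i|=-\frac{2\pi i}\kappa\,\big(1+o(1)\big),\qquad i\to\infty .
$$

### B. Many extra bosons

The addition energies of the interacting system follow from (7) and (8). For $\alpha>\frac14$, with $S\to\infty$ first and then $M\to\infty$,

$$
\mu_M=-\exp\left[-\frac{\pi M}\kappa\,\big(1+o(1)\big)\right]. \tag{18}
$$

The exponent is half that of the one-wall tower because the two walls share the bosons. It depends on the interaction only through $\alpha=nV/2t$, even when the innermost bosons are strongly correlated.

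## V. Conclusion

The depletion of the middle well found in Ref. [3] is the smallest instance of an unbounded boundary effect. The walls of a deep dipolar Mott insulator bind no extra boson for $nV\le t/2$, and arbitrarily many for $nV>t/2$. Their number obeys the logarithmic law (7), and their binding energies form the many-body tower (18). Without tunneling, the logarithm is replaced by the cube-root law (16).

Theorems 2 and 3 are statements about the large-$S$ limit of the lattice models (2) and (4). They carry over to the continuum Hamiltonian (1) when $V_0\to\infty$ is taken first. We have not proved uniformity in $S$ at a fixed lattice depth, and we have not treated the inter-band dynamics of Ref. [3].
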